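\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{geometry}
\usepackage{hyperref}

\let\le\leqslant
\let\ge\geqslant
\let\mc\mathcal
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\UU}{\mathbb U}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ga}{\mathbb G_{\mathrm a}}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Algebraic independence of values of theta and $q$-exponential functions at almost all rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

For $q\in\CC$ with $|q|>1$ let
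\[
T_q(z)=\sum_{n=0}^\infty\frac{z^n}{q^{n(n+1)/2}},\qquad
E_q(z)=\sum_{n=0}^\infty\frac{z^n}{\prod_{k=1}^n(q^k-1)},\qquad
L_q(z)=\frac{zE_q'(z)}{E_q(z)}
\]
be the Tschakaloff function, the $q$-exponential and the $q$-logarithm. Let
\[
\theta_q(z)=\sum_{n\in\ZZ}\frac{z^n}{q^{n(n+1)/2}}
\]
be Jacobi's theta function. Splitting the sum, or using the triple product, one gets
\begin{equation}\label{eq-theta}
\theta_q(z)=T_q(z)+z^{-1}T_q(1/z)=E_q(-1)(1+1/z)E_q(z)E_q(1/z).
\end{equation}

Call $q_1,\ldots,q_s$ \emph{admissible} if all $|q_i|>1$ and either $s=1$, or the $q_i$ are algebraic and pairwise multiplicatively independent. All fields below are subfields of~$\CC$.

Let $\mc A$ be one of the sets
\[
\ZZ_{>0},\qquad\QQ^*,\qquad\UU=\{\alpha\in\QQ(\ii):|\alpha|=1\}.
\]
Denote by $\mc A(H)$ the set of its elements of height at most~$H$. Here the height of a reduced fraction $a/b$ is $\max\{|a|,|b|\}$, and the height of $\alpha\in\UU$ is the least $b\in\ZZ_{>0}$ with $b\alpha\in\ZZ[\ii]$. A property holds for \emph{almost all} tuples in~$\mc A^m$ if, for some constant~$C$, it fails for a proportion $O\bigl((\log\log H)^C/\log H\bigr)$ of~$\mc A(H)^m$ as $H\to\infty$.

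\begin{theorem}\label{th-1}
Let $q_1,\ldots,q_s$ be admissible, let $m\ge1$, and let $F$ be a field of finite transcendence degree over~$\QQ$. Then for almost all $(\alpha_1,\ldots,\alpha_m)\in\mc A^m$ the numbers
\begin{equation}\label{eq-list}
\theta_{q_i}(\alpha_j),\quad\theta'_{q_i}(\alpha_j),\quad\theta''_{q_i}(\alpha_j),\quad\theta_{q_i}(\alpha_j\alpha_k)\qquad(1\le i\le s,\ 1\le j\le m,\ j<k\le m)
\end{equation}
are algebraically independent over~$F$.
\end{theorem}

The list is maximal. By the differential equation of the Weierstrass function and the addition formulae, every value $\theta_{q_i}^{(\sigma)}(\alpha_1^{k_1}\cdots\alpha_m^{k_m})$ is algebraic over the field generated by~\eqref{eq-list} and finitely many constants depending only on~$q_i$. As an example of the theorem, for almost all positive integers~$a$ the numbers
\[
\sum_{n\in\ZZ}\frac{a^n}{2^{n(n+1)/2}},\qquad\sum_{n\in\ZZ}\frac{a^n}{3^{n(n+1)/2}}
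\]
are algebraically independent over~$\QQ(e,\pi)$.

Part~1 of the following corollary is a $q$-analogue of the Lindemann--Weierstrass theorem for almost all rational points of the unit circle.

\begin{corollary}\label{cor-1}
Let $f\in\{T_q,E_q,L_q\}$, and let $F$ be as in Theorem~\ref{th-1}.
\begin{enumerate}
\item If $q$ is real, then for almost all $(\alpha_1,\ldots,\alpha_m)\in\UU^m$ the numbers $f(\alpha_1),\ldots,f(\alpha_m)$ are algebraically independent over~$F$.
\item For any~$q$ and almost all $(\alpha_1,\ldots,\alpha_m)\in\mc A^m$ there is a choice of signs for which $f(\alpha_1^{\pm1}),\ldots,f(\alpha_m^{\pm1})$ are algebraically independent over~$F$. In particular, $f(\alpha)$ is transcendental for a proportion at least $1/2-o(1)$ of the rational numbers~$\alpha$ of height at most~$H$.
\end{enumerate}
\end{corollary}

Both results come from a restriction on the structure of the exceptional set. By a \emph{$(d,t)$-box} we mean a set
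\[
a_0A_1\cdots A_d=\{a_0a_1\cdots a_d:a_1\in A_1,\ldots,a_d\in A_d\},
\]
where $a_0\in\overline\QQ^*$ and each $A_j$ consists of $t$ multiplicatively independent algebraic numbers.

\begin{theorem}\label{th-2}
Let $q_1,\ldots,q_s$ be admissible, $k\ge0$, $\tau\ge1$, and $d=s(k+s+3)+1$. There is an integer $t=t(q_1,\ldots,q_s,k,\tau)$ with the following property. Suppose that $F$ has transcendence degree at most~$\tau$ over~$\QQ$, and that $\beta_1,\ldots,\beta_k\in\CC^*$ satisfy
\begin{equation}\label{eq-beta}
q_i,\beta_1,\ldots,\beta_k\ \text{are multiplicatively independent for each~$i$}.
\end{equation}
Then every $(d,t)$-box contains a number~$\alpha$ such that
\[
\theta_{q_i}(\alpha),\quad\theta'_{q_i}(\alpha),\quad\theta''_{q_i}(\alpha),\quad\theta_{q_i}(\beta_l\alpha)\qquad(1\le i\le s,\ 1\le l\le k)
\]
are algebraically independent over~$F$.
\end{theorem}

The functions $T_q$ and~$E_q$ are the basic examples of the series $\sum_nz^n/\prod_{k=1}^nP(q^k)$. Their arithmetic study goes back to~\cite{Tsch}. Rochev~\cite{Rochev} proved a linear independence measure for the values of all such series, provided that $q$ is rational with a sufficiently small denominator; see also~\cite{AMV}, and~\cite{Borwein} for~$L_q$. Under similar restrictions the values of $T_q$ and~$E_q$ are not quadratic~\cite{Bezivin,KRVZ}. Their transcendence is an instance of a problem of Mahler, recalled in the introduction of~\cite{KRVZ}. It is known in modular cases: for algebraic~$q$, Nesterenko's theorem~\cite{Nesterenko} applies to $\theta_q(\alpha)$ when a positive power of~$\alpha$ lies in~$q^\ZZ$ (see~\cite{Bertrand,DNNS}). That theorem provides three algebraically independent numbers, the values of the Eisenstein series at~$1/q$. They may be included in~$F$, and Theorem~\ref{th-1} then adds $3m+m(m-1)/2$ more. We know of no earlier algebraic independence theorem for these functions at the remaining points.

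Our results impose no arithmetic condition on a single~$q$, but they allow exceptions. For algebraic~$q$ one expects $\theta_q(\alpha)$ to be transcendental at \emph{every} algebraic $\alpha\notin-q^\ZZ$, $\alpha\ne0$ (compare the conjectures in~\cite{Bertolin,Bertrand}). We do not prove this for any new prescribed~$\alpha$. For $T_q$, $E_q$ and~$L_q$ we reach only half of the rational numbers.

In Sections~\ref{s-construction} and~\ref{s-nonvanishing} we apply Schneider's method to functions with a common period, an idea used by Ramachandra~\cite{Ramachandra}. We combine it with Philippon's criterion~\cite{Philippon} and with Chudnovsky's device of differentiating the coefficients, in the form of~\cite{Diaz89}. This gives only a weak lower bound for a transcendence degree. In Section~\ref{s-main} a stabilizer argument, of the kind familiar from Zilber's indecomposability theorem, raises it to the largest possible value on products of points. Section~\ref{s-th2} passes from algebraic groups to theta values. The counting in Section~\ref{s-th1} follows the approach of Erd\H os~\cite{Erdos-mult} to multiplicative representations of integers.

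\section{Construction of auxiliary polynomials}\label{s-construction}

Fix $\tau\ge1$ and an algebraically closed field~$F$ of transcendence degree at most~$\tau$. Put $r=2\tau+2$. In this section and the next we make the following assumption, which will lead to a contradiction:
\begin{itemize}
\item[$(*)$] the elliptic curve $\mc E=\CC^*/q^\ZZ$ is defined over~$F$, and the images $P_1,\ldots,P_r$ of some multiplicatively independent algebraic numbers $a_1,\ldots,a_r$ lie in~$\mc E(F)$.
\end{itemize}
At most one of the~$P_i$ is a torsion point, so we may suppose that $P_1$ has infinite order. Choose a model
\[
Y_0Y_2^2=Y_1^3+AY_0^2Y_1+BY_0^3\qquad(A,B\in F).
\]
Consider the field generated by $A$, $B$, the~$a_i$ and the coordinates of the~$P_i$, and enlarge it so that its transcendence degree is exactly~$\tau$. It is the field of fractions of a ring
\[
R=\ZZ[\omega_0,\omega_1,\ldots,\omega_\tau],
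\]
where $\vec\omega=(\omega_1,\ldots,\omega_\tau)$ is a transcendence basis and $\omega_0$ is integral over~$\ZZ[\vec\omega]$, of degree~$\delta$ say. The letter~$c$ stands for positive constants that depend only on these data and may change from line to line. We use the maximum norm.

Each $u\in R$ has a unique expression $\sum_{i<\delta}u_i(\vec\omega)\omega_0^i$ with $u_i\in\ZZ[X_1,\ldots,X_\tau]$. We say that $u$ has \emph{type} $(D,D')$ if all $\deg u_i\le D$ and the sum of the absolute values of all coefficients is at most~$e^{D'}$. Under multiplication of two elements the types add, up to a bounded term.

By the implicit function theorem, $\omega_0$ extends to a holomorphic root of its minimal polynomial on a ball $U\subset\CC^\tau$ centred at~$\vec\omega$. We shall shrink~$U$ finitely many times without comment. Every $u\in R$ thus becomes a holomorphic function $u(\vec x)$ on~$U$ with $u(\vec\omega)=u$, and algebraic numbers become constant functions. If $u$ has type $(D,D')$, then
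\begin{equation}\label{eq-lipschitz}
|u(\vec x)-u|\le e^{D'+c(D+1)}\|\vec x-\vec\omega\|\qquad(\vec x\in U).
\end{equation}
In the same way we obtain, for $\vec x\in U$, an elliptic curve $\mc E(\vec x)$ with points $P_i(\vec x)$. For $k\in\ZZ_{\ge0}^r$ put
\[
|k|=k_1+\cdots+k_r,\qquad a^k=a_1^{k_1}\cdots a_r^{k_r},\qquad P_k(\vec x)=\sum_ik_iP_i(\vec x).
\]

\begin{lemma}\label{lem-coordinates}
For every $k\ne0$ there is a vector $Z_k=(Z_{k,0},Z_{k,1},Z_{k,2})\in R^3$ with entries of type $(c|k|^2,c|k|^2)$ such that $\bigl|\log\|Z_k\|\bigr|\le c|k|^2$ and, for every $\vec x\in U$, the vector $Z_k(\vec x)$ either vanishes or represents $P_k(\vec x)$.
\end{lemma}

\begin{proof}
By~\cite{BL}, there are finitely many triples of forms of bidegree $(2,2)$, with coefficients polynomial in $A$ and~$B$, with the following property. At a pair of points of a non-singular Weierstrass curve, each triple either vanishes or represents the sum, and at least one triple does not vanish. Clear denominators so that the coefficients lie in~$R$.

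For $|k|=1$ take any vector in~$R^3$ that represents the corresponding point. For $|k|>1$ write $k=k'+k''$ with $|k'|,|k''|\le\lceil|k|/2\rceil$. Let $Z_k$ be the value of largest norm taken by these triples at $(Z_{k'},Z_{k''})$. Since $\mc E(\CC)$ is compact,
\[
\log\|Z_k\|=2\log\|Z_{k'}\|+2\log\|Z_{k''}\|+O(1).
\]
The types satisfy the corresponding inequality. The recursion has depth at most $\lceil\log_2|k|\rceil$, so all these quantities are $O(|k|^2)$. The last assertion follows by induction.
\end{proof}

We have
\begin{equation}\label{eq-functional}
\theta_q(qz)=z\theta_q(z),
\end{equation}
and $\theta_q(-z)$ has simple zeros exactly on~$q^\ZZ$. Multiply the functions $1,Y_1/Y_0,Y_2/Y_0$, regarded as functions on~$\CC^*$, by $\theta_q(-z)^3$. We get a nowhere vanishing holomorphic vector $\Theta=(\Theta_0,\Theta_1,\Theta_2)$ which represents the map $\CC^*\to\mc E$ and satisfies $\Theta(qz)=-z^3\Theta(z)$. Hence
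\begin{equation}\label{eq-growth}
\bigl|\log\|\Theta(z)\|\bigr|\le c(1+\log^2|z|)\qquad(z\in\CC^*).
\end{equation}
Together with Lemma~\ref{lem-coordinates} this gives
\begin{equation}\label{eq-kappa}
Z_k=\kappa_k\Theta(a^k),\qquad\bigl|\log|\kappa_k|\bigr|\le c|k|^2.
\end{equation}

Fix $M=2^{r+\tau+1}\delta$ and $n=3M$. For a large integer~$K$ put
\[
N=K^r,\qquad K_1=2(n+1)K,\qquad\mc S=\{1,\ldots,2K\}^r,\qquad\mc S_1=\{1,\ldots,K_1\}^r.
\]
Choose $b\in\ZZ_{>0}$ such that all $ba_i$ are algebraic integers. Choose $\Delta\in R\setminus\{0\}$ which multiplies the ring of integers of $\QQ(a_1,\ldots,a_r)$ into~$R$. For $k\in\mc S_1$ and $\lambda=(l,\nu)$ with $0\le l<N$, $0\le\nu\le M$, put
\[
e_{\lambda,k}=\Delta b^{rNK_1}(a^k)^lZ_{k,0}^{M-\nu}Z_{k,1}^\nu\in R.
\]
The number $b^{rNK_1}(a^k)^l$ is an integer combination of a fixed integral basis, with coefficients at most~$e^{cNK}$. Therefore all $e_{\lambda,k}$ have type $(D,cNK)$ for some integer $D\le cK^2$.

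We look for polynomials $p_\lambda\in\ZZ[X_1,\ldots,X_\tau]$ of degree at most~$D$ such that
\begin{equation}\label{eq-system}
\sum_\lambda p_\lambda(\vec\omega)e_{\lambda,k}=0\qquad(k\in\mc S).
\end{equation}
This is a linear system over~$\ZZ$ with $(M+1)N\binom{D+\tau}\tau$ unknowns and at most
\[
2^rN\delta\binom{2D+\tau}\tau\le\frac M2N\binom{D+\tau}\tau
\]
equations. By Siegel's lemma it has a non-zero solution with coefficients at most~$e^{cNK}$.

For a multi-index~$j$ write $p_\lambda^{(j)}=\partial^jp_\lambda/j!$. Let $\mc B\subset U$ be the closed ball of radius $e^{-N^2}$ centred at~$\vec\omega$. For $\vec x\in\mc B$ choose a multi-index $j=j(\vec x)$ of least length such that $p_\lambda^{(j)}(\vec x)\ne0$ for some~$\lambda$. Let $J$ be the finite set of multi-indices obtained in this way, and put
\[
Q_{j,k}=\sum_\lambda p_\lambda^{(j)}(\vec\omega)e_{\lambda,k}\in R\qquad(j\in J,\ k\in\mc S_1).
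\]
These elements have type $(cK^2,cNK)$.

\begin{lemma}\label{lem-estimate}
If $K$ is large, then $|Q_{j,k}|\le e^{-N^2/c}$ for all $j\in J$ and $k\in\mc S_1$.
\end{lemma}

\begin{proof}
Let $j=j(\vec x)$ with $\vec x\in\mc B$. The relations~\eqref{eq-system} hold identically on~$U$. Differentiating them and using the minimality of~$j$, we get $Q_{j,k}(\vec x)=0$ for $k\in\mc S$. By~\eqref{eq-lipschitz}, $|Q_{j,k}|\le e^{-N^2+cNK}$ for these~$k$.

Consider the function
\[
\Phi(z)=\sum_{l,\nu}p_{l,\nu}^{(j)}(\vec\omega)z^l\Theta_0(z)^{M-\nu}\Theta_1(z)^\nu,
\]
holomorphic on~$\CC^*$. By~\eqref{eq-kappa},
\begin{equation}\label{eq-Q-Phi}
e^{-cNK}|\Phi(a^k)|\le|Q_{j,k}|\le e^{cNK}|\Phi(a^k)|\qquad(k\in\mc S_1).
\end{equation}
By~\eqref{eq-growth}, there is a constant $c_1\ge1$ such that
\[
|\Phi(z)|\le e^{cNK+c_1\log^2|z|}\max\{1,|z|\}^N.
\]
Put $\varrho=N/(2c_1)$ and $\Omega(z)=\prod_{h\in\mc S}(z-a^h)$. We have $\deg\Omega=2^rN\ge3N$, and $\bigl|\log|a^k|\bigr|\le cK=o(\varrho)$ for $k\in\mc S_1$. Hence on both circles $|z|=e^{\pm\varrho}$
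\[
\left|\frac{z^N\Phi(z)}{\Omega(z)}\right|\le e^{cNK+c_1\varrho^2-N\varrho}=e^{cNK-N^2/(4c_1)}.
\]

Now let $w=a^k$ with $k\in\mc S_1\setminus\mc S$. Integration over the boundary of the annulus between these circles gives
\[
\frac{w^N\Phi(w)}{\Omega(w)}=\frac1{2\pi\ii}\oint\frac{z^N\Phi(z)\,dz}{\Omega(z)(z-w)}-\sum_{h\in\mc S}\frac{(a^h)^N\Phi(a^h)}{\Omega'(a^h)(a^h-w)}.
\]
By Liouville's inequality, $|a^h-a^{h'}|\ge e^{-cK}$ for distinct $h,h'\in\mc S_1$. Thus $|\Omega'(a^h)|\ge e^{-cNK}$, and we obtain $|\Phi(w)|\le e^{cNK-N^2/(4c_1)}$. Since $K=o(N)$, the lemma follows from~\eqref{eq-Q-Phi}.
\end{proof}

\section{Non-vanishing lemma}\label{s-nonvanishing}

\begin{lemma}\label{lem-nonvanishing}
If $K$ is large, then the functions $Q_{j,k}(\vec x)$, $j\in J$, $k\in\mc S_1$, have no common zero in~$\mc B$.
\end{lemma}

\begin{proof}
Suppose that $\vec x$ is a common zero, and let $j=j(\vec x)$. By Lemma~\ref{lem-coordinates} and~\eqref{eq-lipschitz}, $Z_k(\vec x)\ne0$ for $k\in\mc S_1$. By continuity, $\Delta(\vec x)\ne0$ and $hP_1(\vec x)\ne0$ for $1\le h\le n$.

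The polynomial $\sum_{l,\nu}p_{l,\nu}^{(j)}(\vec x)z^lY_0^{M-\nu}Y_1^\nu$ does not vanish identically on the surface $\PP^1\times\mc E(\vec x)$. It defines an effective divisor~$\mc C$ that contains all the points
\[
\gamma_k=\bigl(a^k,P_k(\vec x)\bigr)\qquad(k\in\mc S_1).
\]
This divisor has degree~$n$ on the vertical curves $\{z\}\times\mc E(\vec x)$ and degree $N-1$ on the horizontal curves $\PP^1\times\{P\}$. So it has fewer than~$N$ vertical components and at most~$n$ other components, and $\mc C^2=2n(N-1)$. The group $\Gm\times\mc E(\vec x)$ acts on the surface and preserves numerical classes. Put $\gamma=(a_1,P_1(\vec x))$.

Divide $\mc S_1$ into runs of $n+1$ consecutive points in the direction of the first coordinate. Since $r\ge4$, the number of runs is
\begin{equation}\label{eq-runs}
2^r(n+1)^{r-1}N\ge16(n+1)^3N.
\end{equation}
The numbers $a^k$ are distinct, so fewer than $N$ runs have a point~$\gamma_k$ on a vertical component. In each of the other runs, two points $\gamma_k$ and $\gamma_k+h\gamma$, with $1\le h\le n$, lie on the same non-vertical component~$\mc C'$. This component is not horizontal, because $hP_1(\vec x)\ne0$.

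We claim that $\mc C'\ne\mc C'-h\gamma$. Otherwise the stabilizer of~$\mc C'$ would be infinite. It would then contain $\Gm\times\{0\}$ or $\{1\}\times\mc E(\vec x)$, these being the only connected algebraic subgroups of dimension one. Thus $\mc C'$ would be horizontal or vertical.

All effective divisors on our surface are nef. Hence the set $\mc C'\cap(\mc C'-h\gamma)$, which contains~$\gamma_k$, has at most $\mc C'^2\le\mc C^2<2nN$ points. There are at most $n^2$ pairs $(\mc C',h)$. So the total number of runs is at most $(1+2n^3)N$, contrary to~\eqref{eq-runs}.
\end{proof}

We need the following case of Philippon's criterion~\cite[Th\'eor\`eme~2.11]{Philippon}. It corresponds to the functions $\delta(K)=cK^u$, $\sigma(K)=cK^v$, $S(K)=K^w/c$ and $R(K)=K^w$ of that theorem.

\begin{lemma}\label{lem-philippon}
Let $\vec y\in\CC^p$, $\tau\in\ZZ_{\ge0}$, $c\ge1$, $0<u\le v$ and $w>v+\tau u$. Suppose that for each large integer~$K$ there is a finite family of polynomials in $\ZZ[X_1,\ldots,X_p]$, of degree at most~$cK^u$ and logarithmic height at most~$cK^v$, such that
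\begin{enumerate}
\item their absolute values at~$\vec y$ are at most $\exp(-K^w/c)$,
\item they have no common zero within distance $\exp(-K^w)$ of~$\vec y$.
\end{enumerate}
Then $\QQ(\vec y)$ has transcendence degree at least $\tau+1$.\qed
\end{lemma}

\begin{lemma}\label{lem-rank}
Let $F$ be an algebraically closed field of transcendence degree at most~$\tau$, where $\tau\ge1$. Let $\mc E$ be an elliptic curve over~$F$, and let $\psi\colon\CC^*\to\mc E(\CC)$ be a non-trivial holomorphic homomorphism. Then $\psi$ cannot map $2\tau+2$ multiplicatively independent algebraic numbers into~$\mc E(F)$.
\end{lemma}

\begin{proof}
The kernel of~$\psi$ contains a number~$q$ with $|q|>1$, and $\psi$ factors through an isogeny $\CC^*/q^\ZZ\to\mc E$. This isogeny and its source are defined over~$F$, and preimages of $F$-points are $F$-points. So it is enough to refute~$(*)$.

Take $\vec y=(\omega_0,\ldots,\omega_\tau)$. Consider the polynomials representing the~$Q_{j,k}$, together with the minimal polynomial of~$\omega_0$ over~$\ZZ[\vec\omega]$. Near~$\vec y$ the zeros of the latter form the graph of the function $\omega_0(\vec x)$. By Lemmas~\ref{lem-estimate} and~\ref{lem-nonvanishing}, the hypotheses of Lemma~\ref{lem-philippon} hold with $u=2$, $v=r+1$ and $w=2r$; note that $w-v=2\tau+1$. But $\QQ(\vec y)$ has transcendence degree~$\tau$.
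\end{proof}

\section{Main proposition}\label{s-main}

Fix admissible $q_1,\ldots,q_s$. Put $\mc E_i=\CC^*/q_i^\ZZ$, and let $\psi\colon\CC^*\to\mc E_1\times\cdots\times\mc E_s$ be the natural map. The next lemma uses the six exponentials theorem; for related arguments see~\cite{Bertrand,Diaz97}.

\begin{lemma}\label{lem-dense}
If $\chi$ is a non-zero homomorphism from $\mc E_1\times\cdots\times\mc E_s$ to an elliptic curve, then $\chi\circ\psi$ is non-trivial.
\end{lemma}

\begin{proof}
This is clear for $s=1$, so let the~$q_i$ be algebraic. The spaces $V_i=\QQ\,2\pi\ii+\QQ\log q_i$ are pairwise distinct and consist of logarithms of algebraic numbers. Write the target curve as $\CC/\Lambda$, and let $\chi$ act on $\mc E_i=\CC/(2\pi\ii\ZZ+\ZZ\log q_i)$ as multiplication by~$\mu_i$. If $\mu_i\ne0$, then $\mu_iV_i=\QQ\Lambda$. Hence the ratio of any two non-zero~$\mu_i$ with different indices is irrational.

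Suppose that $\chi\circ\psi$ is trivial, that is, $\mu_1+\cdots+\mu_s=0$. Then at least three of the~$\mu_i$ are non-zero, say $\mu_1,\mu_2,\mu_3$. Put $x=\mu_2/\mu_1$. The numbers $2\pi\ii\mu_1$ and $2\pi\ii\mu_2$ form a basis of~$\QQ\Lambda$. So $\mu_3/\mu_1=u+vx$ with $u,v\in\QQ^*$, and
\[
V_1=2\pi\ii(\QQ+\QQ x),\qquad V_2=x^{-1}V_1,\qquad V_3=(u+vx)^{-1}V_1.
\]
Since $V_1\ne V_2$, the number~$x$ is not quadratic. Thus $1,x,x^2$ are linearly independent over~$\QQ$. By partial fractions, $V_1+V_2+V_3$ contains $yx^h$ for $0\le h\le3$, where $y=2\pi\ii/(x(u+vx))$. So the six products of $1,x$ with $y,yx,yx^2$ are logarithms of algebraic numbers. The six exponentials theorem~\cite[Ch.~II]{Lang} says that this is impossible for two families, of two and of three numbers, each linearly independent over~$\QQ$.
\end{proof}

Put
\[
\xi_q(z)=\frac{z\theta_q'(z)}{\theta_q(z)},\qquad\wp_q(z)=z\xi_q'(z),\qquad\rho_{q,\beta}(z)=\frac{\theta_q(\beta z)}{\theta_q(z)}.
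\]
By~\eqref{eq-functional},
\[
\xi_q(qz)=\xi_q(z)+1,\qquad\wp_q(qz)=\wp_q(z),\qquad\rho_{q,\beta}(qz)=\beta\rho_{q,\beta}(z).
\]
For $\vec\beta=(\beta_1,\ldots,\beta_k)\in(\CC^*)^k$ define
\[
G_i=\bigl(\CC^*\times\CC\times(\CC^*)^k\bigr)\big/\bigl\langle(q_i,1,\beta_1,\ldots,\beta_k)\bigr\rangle,\qquad G(\vec\beta)=G_1\times\cdots\times G_s.
\]
If $(z,u,w_1,\ldots,w_k)$ are the variables on the covering group, then
\begin{equation}\label{eq-coordinates}
\wp_{q_i}(z),\qquad\xi_{q_i}(z)-u,\qquad\rho_{q_i,\beta_l}(z)/w_l\quad(1\le l\le k)
\end{equation}
are meromorphic functions on~$G_i$. The functions
\begin{equation}\label{eq-factor}
\xi_{q_i}(zz')-\xi_{q_i}(z)-\xi_{q_i}(z'),\qquad\frac{\rho_{q_i,\beta_l}(zz')}{\rho_{q_i,\beta_l}(z)\rho_{q_i,\beta_l}(z')}
\end{equation}
are $q_i$-periodic in both variables, so they are rational on $\mc E_i\times\mc E_i$. The group~$G_i$ is the commutative algebraic group given by these rational factor systems (see~\cite[Ch.~VII]{Serre}). It is an extension of~$\mc E_i$ by $\Ga\times\Gm^k$, and~\eqref{eq-coordinates} is a transcendence basis of its function field. We call the functions~\eqref{eq-coordinates}, for all~$i$, the \emph{coordinates} of~$G(\vec\beta)$. Their number is $\dim G(\vec\beta)=s(k+2)$.

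The divisor of the second function in~\eqref{eq-factor} is defined over any algebraically closed field over which $\mc E_i$ and the image of~$\beta_l$ in~$\mc E_i$ are defined. It determines the function up to a constant factor. Consequently:
\begin{itemize}
\item[$(**)$] the group $G(\vec\beta)$, its coordinates and its projections to the~$\mc E_i$ are defined over a field of transcendence degree at most $c_0+2sk$, where $c_0$ depends only on $q_1,\ldots,q_s$.
\end{itemize}
A \emph{field of definition} will mean an algebraically closed field over which all these objects are defined.

Let $\phi\colon\CC^*\to G(\vec\beta)$ send~$z$ to the class of $(z,0,1,\ldots,1)$ in each factor. This is a holomorphic homomorphism lifting~$\psi$. The coordinates of~$\phi(\alpha)$ are the numbers $\wp_{q_i}(\alpha)$, $\xi_{q_i}(\alpha)$, $\rho_{q_i,\beta_l}(\alpha)$.

\begin{lemma}\label{lem-quotient}
Assume~\eqref{eq-beta}. Let $F$ be a field of definition of $G=G(\vec\beta)$, and let $S\ne G$ be an algebraic subgroup defined over~$F$. Then there is a homomorphism~$\chi$ from~$G$ onto an elliptic curve, all defined over~$F$, such that $\chi(S)=0$ and $\chi\circ\phi$ is non-trivial.
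\end{lemma}

\begin{proof}
First we show that $G_i$ has no non-trivial algebraic homomorphism to $\Ga$ or~$\Gm$. On the covering group, a homomorphism to~$\Ga$ has the form~$\lambda u$. It vanishes at $(q_i,1,\vec\beta)$ only if $\lambda=0$. A homomorphism to~$\Gm$ has the form $z^{h_0}e^{\lambda u}\prod_lw_l^{h_l}$. Here $\lambda=0$, since the restriction to~$\Ga$ is algebraic. Then $q_i^{h_0}\prod_l\beta_l^{h_l}=1$, and all the exponents vanish by~\eqref{eq-beta}.

Thus $G/S$ is not a linear group. By Chevalley's theorem it maps onto a non-zero abelian variety. The map from~$G$ to this variety factors through $\mc E_1\times\cdots\times\mc E_s$, so the variety has an elliptic quotient. It remains to apply Lemma~\ref{lem-dense}.
\end{proof}

For $y\in G(\CC)$ and a field of definition~$F$, let $\dim(y/F)$ be the dimension of the smallest closed subset of~$G$ that is defined over~$F$ and contains~$y$. This subset, the \emph{locus} of~$y$ over~$F$, is irreducible over~$\CC$. If $\dim(y/F)=\dim G$, we call~$y$ \emph{generic} over~$F$. The coordinates of a generic point are finite and algebraically independent over~$F$.

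\begin{proposition}\label{prop-main}
For any $g,\tau\ge1$ and $0\le j\le g$ there is an integer $t_j(g,\tau)$ with the following property. Assume~\eqref{eq-beta}, let $G=G(\vec\beta)$ have dimension~$g$, and let $F$ be a field of definition of transcendence degree at most~$\tau$. Then every $(j,t)$-box with $t\ge t_j(g,\tau)$ contains a number~$\alpha$ with $\dim(\phi(\alpha)/F)\ge j$.
\end{proposition}

\begin{proof}
We use induction on~$j$, for all~$\tau$ at once. The case $j=0$ is trivial. For $j<g$ put
\[
r=2\tau+2,\qquad t_{j+1}(g,\tau)=\max\bigl\{r+1,\ t_j\bigl(g,\tau+(r+1)g\bigr)\bigr\},
\]
and consider a $(j+1,t)$-box $a_0A_1\cdots A_{j+1}$ with $t\ge t_{j+1}(g,\tau)$.

Choose distinct $b_0,\ldots,b_r\in A_{j+1}$. Let $F'$ be the algebraic closure of the field generated over~$F$ by the points $\phi(b_0),\ldots,\phi(b_r)$. Its transcendence degree is at most $\tau+(r+1)g$. By the inductive hypothesis there is $\alpha\in a_0A_1\cdots A_j$ such that the locus~$V$ of~$\phi(\alpha)$ over~$F'$ has dimension at least~$j$.

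Suppose that $\dim(\phi(\alpha b_h)/F)\le j$ for all $h=0,\ldots,r$. The locus of $\phi(\alpha b_h)$ over~$F'$ is
\[
W_h=V+\phi(b_h).
\]
It is contained in the locus over~$F$, which is irreducible of dimension at most~$j$. So the two loci coincide, and each~$W_h$ is defined over~$F$ and has dimension~$j$.

Let $S$ be the stabilizer of~$W_0$. It is defined over~$F$, and $S\ne G$ since $j<g$. The set $\{y\in G:W_0+y=W_h\}$ is a coset of~$S$ defined over~$F$. It therefore contains an $F$-point~$y_h$, and it also contains $\phi(b_h/b_0)$. With $\chi$ as in Lemma~\ref{lem-quotient} we get
\[
\chi\bigl(\phi(b_h/b_0)\bigr)=\chi(y_h)\qquad(1\le h\le r).
\]
Thus $\chi\circ\phi$ maps the $r$ multiplicatively independent numbers $b_h/b_0$ to $F$-points, contrary to Lemma~\ref{lem-rank}. Hence $\dim(\phi(\alpha b_h)/F)\ge j+1$ for some~$h$.
\end{proof}

\section{Proof of Theorem~\ref{th-2}}\label{s-th2}

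Put $g=s(k+s+3)=d-1$, and consider a $(d,t)$-box $a_0A_1\cdots A_d$ with $t$ large.

First choose $b_0,\ldots,b_s\in A_d$ such that the extended tuple
\[
\vec\beta^+=(\beta_1,\ldots,\beta_k,b_0,\ldots,b_s)
\]
still satisfies~\eqref{eq-beta}. They can be chosen one at a time if $t>s(k+s+1)$, since at each step every~$q_i$ excludes at most $k+s+1$ elements of~$A_d$. Let $G^+=G(\vec\beta^+)$ and $G=G(\vec\beta)$, with homomorphisms $\phi^+$ and~$\phi$. Then $\dim G^+=g$, and $G$ is the quotient of~$G^+$ by the additional factors~$\Gm$.

Let $F'\supset F$ be a field of definition of both groups over which $\phi(b_0),\ldots,\phi(b_s)$ are rational. By~$(**)$ we can take its transcendence degree to be at most some $\tau'=\tau'(q_1,\ldots,q_s,k,\tau)$. If $t\ge t_g(g,\tau')$, Proposition~\ref{prop-main} gives $a\in a_0A_1\cdots A_g$ such that $\phi^+(a)$ is generic over~$F'$.

Let $F''$ be the algebraic closure of the field generated over~$F'$ by the coordinates of~$\phi(a)$. The remaining coordinates of~$\phi^+(a)$ are the $s(s+1)$ numbers
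\[
\frac{\theta_{q_i}(ab_\nu)}{\theta_{q_i}(a)}\qquad(1\le i\le s,\ 0\le\nu\le s),
\]
and they are algebraically independent over~$F''$. Only $s$ denominators occur here. Hence the numerators generate over~$F''$ a field of transcendence degree at least~$s^2$.

The numerators fall into $s+1$ groups according to~$\nu$. If every group were algebraically dependent over~$F''$, that transcendence degree would be at most $(s+1)(s-1)<s^2$. So for some~$\nu$ the number $\alpha=ab_\nu$, which lies in our box, has the property that
\begin{equation}\label{eq-thetas}
\theta_{q_1}(\alpha),\ldots,\theta_{q_s}(\alpha)\ \text{are algebraically independent over~$F''$}.
\end{equation}

The point $\phi(\alpha)=\phi(a)+\phi(b_\nu)$ is a translate of~$\phi(a)$ by an $F'$-point. It is therefore generic over~$F'$ and rational over~$F''$. Thus its coordinates
\[
\wp_{q_i}(\alpha),\qquad\xi_{q_i}(\alpha),\qquad\rho_{q_i,\beta_l}(\alpha)
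\]
lie in~$F''$ and are algebraically independent over~$F'$. Together with~\eqref{eq-thetas}, this gives $s(k+3)$ numbers that are algebraically independent over~$F'$. They all belong to the field generated over~$\overline\QQ$ by the $s(k+3)$ numbers of Theorem~\ref{th-2}. The theorem follows.\qed

\section{Proof of Theorem~\ref{th-1} and Corollary~\ref{cor-1}}\label{s-th1}

\begin{lemma}\label{lem-count}
Let $d\ge2$, and let $\mc X\subset\overline\QQ^*$ contain no $(d,t)$-box. Then for $H\ge16$
\[
\#\bigl(\mc X\cap\mc A(H)\bigr)\ll\#\mc A(H)\cdot\frac{(\log\log H)^d}{\log H},
\]
where the implied constant depends only on $d$ and~$t$.
\end{lemma}

\begin{proof}
Let $(\mc O,\mathrm N\gamma,\gamma^*)$ stand for $(\ZZ,|\gamma|,\gamma)$ or for $(\ZZ[\ii],|\gamma|^2,\gamma/\bar\gamma)$. We shall prove that, for large~$H$,
\begin{equation}\label{eq-count}
\#\{\gamma\in\mc O:0<\mathrm N\gamma\le H,\ \gamma^*\in\mc X\}\ll H(\log\log H)^d/\log H.
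\end{equation}
This settles the case $\mc A=\ZZ_{>0}$. For $\mc A=\QQ^*$ we apply~\eqref{eq-count} to~$b\mc X$ for each denominator $b\le H$, and use $\#\mc A(H)\gg H^2$. For $\mc A=\UU$ we have $\#\mc A(H)\gg H$, and every element of~$\mc A(H)$ is a unit times $\gamma/\bar\gamma$ with $|\gamma|^2\le H$. So we apply~\eqref{eq-count} to the multiples of~$\mc X$ by the four units.

Put $\eta=(2t)^{1-d}$ and $y=\lceil(\log H)^{(d+1)/\eta}\rceil$. Let $\mc P$ contain one generator of each prime ideal of~$\mc O$ whose norm is a prime number greater than~$y$. Any $2t$ elements $p\in\mc P$ include $t$ with distinct norms, and for these the numbers~$p^*$ are multiplicatively independent. Let $\nu(\gamma)$ be the number of elements of~$\mc P$ dividing~$\gamma$.

First we count all $\gamma$ with $\nu(\gamma)<d$. By~\cite{HR}, a multiplicative function with $0\le f(\ell^h)\le h+1$ on prime powers satisfies
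\[
\sum_{n\le H}f(n)\ll\frac H{\log H}\exp\sum_{\ell\le H}\frac{f(\ell)}\ell,
\]
where $\ell$ runs over the primes. Put $z=1/\log\log H$, and let $f(n)$ be the sum of~$z^{\nu(\gamma)}$ over the ideals $(\gamma)$ of norm~$n$. By Mertens' theorem (for the progression $1\bmod4$ if $\mc O=\ZZ[\ii]$), the sum over~$\ell$ is at most $\log\log y+O(1)$. Hence the number of $\gamma$ with $0<\mathrm N\gamma\le H$ and $\nu(\gamma)<d$ is
\[
\ll z^{1-d}\sum_{n\le H}f(n)\ll H(\log\log H)^d/\log H.
\]

Each remaining~$\gamma$ has the form $\gamma_0p_1\cdots p_d$ with $p_i\in\mc P$ and $Y_i<\mathrm Np_i\le2Y_i$, where $Y_i/y$ is one of $1,2,4,\ldots$ There are $O((\log H)^d)$ choices of $(Y_1,\ldots,Y_d)$, and for each of them there are $O(H/(Y_1\cdots Y_d))$ choices of~$\gamma_0$. Fix these choices. The set of tuples $(p_1,\ldots,p_d)$ with $\gamma^*\in\mc X$ contains no Cartesian product of $d$ sets of size~$2t$, since $\mc X$ contains no $(d,t)$-box.

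By a theorem of Erd\H os~\cite{Erdos-graphs}, a subset of a product of $d$ sets of size at most~$y$ that contains no such Cartesian product has $O(y^{d-\eta})$ elements. Split the range of~$p_i$ into $O(Y_i/y)$ parts of size at most~$y$. We see that there are $O(Y_1\cdots Y_d\,y^{-\eta})$ tuples. The total contribution is therefore $O(H(\log H)^dy^{-\eta})=O(H/\log H)$, and~\eqref{eq-count} is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-1}]
Call $(\alpha_1,\ldots,\alpha_m)$ \emph{good} if the numbers~\eqref{eq-list} are algebraically independent over~$F$ and $q_i,\alpha_1,\ldots,\alpha_m$ are multiplicatively independent for each~$i$. The empty tuple is good. We show by induction on~$m$ that almost all tuples are good.

Let $(\alpha_1,\ldots,\alpha_{m-1})$ be good, and let $F_1$ be generated over~$F$ by the corresponding numbers~\eqref{eq-list}. The transcendence degree of~$F_1$ is bounded independently of the tuple. Apply Theorem~\ref{th-2} to~$F_1$ with $k=m-1$ and $\beta_l=\alpha_l$. It shows that the set of~$\alpha_m$ for which the new numbers in~\eqref{eq-list} are algebraically dependent over~$F_1$ contains no $(d,t)$-box, where $d$ and~$t$ do not depend on the tuple. For each~$i$, the numbers~$\alpha_m$ that violate multiplicative independence lie in a group of rank~$m$, which contains no $(2,m+2)$-box.

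By Lemma~\ref{lem-count}, the proportion of $\alpha_m\in\mc A(H)$ that fail to give a good tuple is $O((\log\log H)^d/\log H)$, uniformly in $\alpha_1,\ldots,\alpha_{m-1}$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-1}]
Logarithmic differentiation of~\eqref{eq-theta} gives
\[
\xi_q(z)=L_q(z)-L_q(1/z)-\frac1{z+1}.
\]
So in all three cases either $\theta_q(\alpha)$ or $\xi_q(\alpha)$ lies in the field $\overline\QQ\bigl(E_q(-1),f(\alpha),f(1/\alpha)\bigr)$, provided that $\alpha\notin-q^\ZZ$.

Let $F_1$ be any field of transcendence degree at most~$\tau$. Apply Theorem~\ref{th-2}, with $s=1$ and $k=0$, to the field $F_1(E_q(-1))$. By Lemma~\ref{lem-count}, for all $\alpha\in\mc A(H)$ outside a proportion $O((\log\log H)^5/\log H)$, at least one of $f(\alpha)$ and $f(1/\alpha)$ is transcendental over~$F_1$. The bound depends on~$F_1$ only through~$\tau$. Part~2 follows by induction on~$m$, taking for~$F_1$ the field generated over~$F$ by the values already chosen. Its last assertion holds because the map $\alpha\mapsto1/\alpha$ preserves the height.

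In part~1 we have $f(1/\alpha)=\overline{f(\alpha)}$. Take for~$F_1$ the field generated by $F_0=F\bigl(f(\alpha_1),\ldots,f(\alpha_{m-1})\bigr)$ and its complex conjugate. If $f(\alpha_m)$ is algebraic over~$F_0$, then both $f(\alpha_m)$ and $f(1/\alpha_m)$ are algebraic over~$F_1$. This happens only for the small proportion of~$\alpha_m$ described above, and induction on~$m$ again applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMV} M.~Amou, T.~Matala-aho, K.~V\"a\"an\"anen, \emph{On Siegel--Shidlovskii's theory for $q$-difference equations}, Acta Arith. \textbf{127} (2007), 309--335.

\bibitem{Bertolin} C.~Bertolin, \emph{P\'eriodes de 1-motifs et transcendance}, J. Number Theory \textbf{97} (2002), 204--221.

\bibitem{Bertrand} D.~Bertrand, \emph{Theta functions and transcendence}, Ramanujan J. \textbf{1} (1997), 339--350.

\bibitem{Bezivin} J.-P.~B\'ezivin, \emph{Sur les propri\'et\'es arithm\'etiques d'une fonction enti\`ere}, Math. Nachr. \textbf{190} (1998), 31--42.

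\bibitem{Borwein} P.~Borwein, \emph{On the irrationality of $\sum1/(q^n+r)$}, J. Number Theory \textbf{37} (1991), 253--259.

\bibitem{BL} W.~Bosma, H.~W.~Lenstra, Jr., \emph{Complete systems of two addition laws for elliptic curves}, J. Number Theory \textbf{53} (1995), 229--240.

\bibitem{Diaz89} G.~Diaz, \emph{Grands degr\'es de transcendance pour des familles d'exponentielles}, J. Number Theory \textbf{31} (1989), 1--23.

\bibitem{Diaz97} G.~Diaz, \emph{La conjecture des quatre exponentielles et les conjectures de D.~Bertrand sur la fonction modulaire}, J. Th\'eor. Nombres Bordeaux \textbf{9} (1997), 229--245.

\bibitem{DNNS} D.~Duverney, Ke.~Nishioka, Ku.~Nishioka, I.~Shiokawa, \emph{Transcendence of Jacobi's theta series}, Proc. Japan Acad. Ser.~A \textbf{72} (1996), 202--203.

\bibitem{Erdos-graphs} P.~Erd\H os, \emph{On extremal problems of graphs and generalized graphs}, Israel J. Math. \textbf{2} (1964), 183--190.

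\bibitem{Erdos-mult} P.~Erd\H os, \emph{On the multiplicative representation of integers}, Israel J. Math. \textbf{2} (1964), 251--261.

\bibitem{HR} H.~Halberstam, H.-E.~Richert, \emph{On a result of R.~R.~Hall}, J. Number Theory \textbf{11} (1979), 76--89.

\bibitem{KRVZ} C.~Krattenthaler, I.~Rochev, K.~V\"a\"an\"anen, W.~Zudilin, \emph{On the non-quadraticity of values of the $q$-exponential function and related $q$-series}, Acta Arith. \textbf{136} (2009), 243--269.

\bibitem{Lang} S.~Lang, \emph{Introduction to transcendental numbers}, Addison-Wesley, 1966.

\bibitem{Nesterenko} Yu.~V.~Nesterenko, \emph{Modular functions and transcendence questions}, Sb. Math. \textbf{187} (1996), 1319--1348.

\bibitem{Philippon} P.~Philippon, \emph{Crit\`eres pour l'ind\'ependance alg\'ebrique}, Publ. Math. IH\'ES \textbf{64} (1986), 5--52.

\bibitem{Ramachandra} K.~Ramachandra, \emph{Contributions to the theory of transcendental numbers I, II}, Acta Arith. \textbf{14} (1968), 65--88.

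\bibitem{Rochev} I.~Rochev, \emph{New linear independence measures for values of $q$-hypergeometric series}, arXiv:1006.5413 (2010).

\bibitem{Serre} J.-P.~Serre, \emph{Groupes alg\'ebriques et corps de classes}, Hermann, 1959.

\bibitem{Tsch} L.~Tschakaloff, \emph{Arithmetische Eigenschaften der unendlichen Reihe $\sum_{\nu=0}^\infty x^\nu a^{-\nu(\nu-1)/2}$}, Math. Ann. \textbf{80} (1921), 62--74.

\end{thebibliography}

\end{document}
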